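\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}{Example}
\newtheorem{openproblem}{Open Problem}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\p{\partial}
\def\ep{\varepsilon}
\def\de{\delta}
\def\si{\sigma}
\def\la{\lambda}
\def\Om{\Omega}
\def\Ga{\Gamma}
\def\fc{\mathfrak{c}}
\let\on=\operatorname

\title{Graph selectors have gradients of bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the minimax value of a smooth generating function has a gradient of locally
bounded variation. No convexity or genericity is assumed. The result applies to the graph
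selector of every Lagrangian submanifold of a cotangent bundle that is Hamiltonian isotopic
to the zero section, and to the variational solutions of nonconvex Hamilton--Jacobi equations
with smooth data, in all dimensions and for all times. We also show that the minimax value is
locally a difference of convex functions outside a closed set of codimension at least two.
The results are sharp. At points of the exceptional set the minimax value can fail to have
directional derivatives, its Hessian can have a Cantor part, and other continuous sections
of the same kind of wave front can have gradients of infinite variation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The method of characteristics solves the Hamilton--Jacobi equation
\begin{equation}\label{HJ}
  \p_t u + H(t,x,\p_x u)=0, \qquad u(0,\cdot)=u_0,
\end{equation}
with smooth data by a multi-valued function. Its values are the critical values of a
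generating function. Sikorav and Chaperon \cite{Chaperon91} observed that a minimax procedure
singles out a continuous branch, called the \emph{variational solution}. Applied to a
Lagrangian submanifold of a cotangent bundle, the same procedure gives the
\emph{graph selector} \cite{PPS03}.

These functions are Lipschitz, and they are smooth on an open set of full measure
\cite{PPS03}. Their second order behavior across the singular set has been understood only
under additional assumptions:
\begin{itemize}
  \item the Hamiltonian is uniformly convex in the momenta. Then the variational solution is
  the viscosity solution (\cite{Joukovskaia93}, \cite{Roos19}), which is semiconcave
  \cite{CS04}. So its gradient has bounded variation; see \cite{BDR11} for finer results;
  \item the initial datum is semiconcave and the time is short \cite{Bernard13};
  \item the Lagrangian is generic, so that the singular set can be stratified \cite{Oh12}.
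\end{itemize}
This leaves the basic question whether the gradient has bounded variation in general. The
pointwise Hessian is easily seen to be integrable, because the Lagrangian has finite volume.
The difficulty lies in the shocks, where the gradient jumps from one sheet of the Lagrangian
to another. A smooth Lagrangian can have infinitely many sheets over a point, and a continuous
section of its wave front can jump between them infinitely often by a fixed amount
(Example~\ref{ex:section}). We know of no earlier estimate for the shocks of the minimax that
holds without convexity or genericity.

\subsection{Main results}

We answer the question affirmatively. Only two properties of the minimax will be used.

\begin{definition*}
Let $\Om\subseteq\R^N$ be open. A number $c$ is a \emph{minimax value} of $f\in C^\infty(\Om)$
if there is a map $\fc : f+C^\infty_c(\Om)\to\R$ with $\fc(f)=c$ such that, for all
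$f_1,f_2\in f+C_c^\infty(\Om)$,
\begin{enumerate}
  \item[(M1)] $\fc(f_1)$ is a critical value of $f_1$,
  \item[(M2)] $\fc(f_1)-\fc(f_2)\le \max (f_1-f_2)$.
\end{enumerate}
\end{definition*}

Let $U\subseteq\R^m$ be open. We call $S\in C^\infty(U\times\Om)$, $S=S(x,\eta)$, a
\emph{generating function} if
\begin{enumerate}
  \item[(G1)] for each compact $K\subseteq U$ there is a compact $Y\subseteq\Om$ such that
  $|\p_\eta S|$ has a positive lower bound on $K\times(\Om\setminus Y)$,
  \item[(G2)] $0$ is a regular value of $\p_\eta S : U\times\Om\to\R^N$.
\end{enumerate}
Condition (G2) is the usual transversality condition, which makes
$\{(x,\p_xS) : \p_\eta S=0\}$ an immersed Lagrangian submanifold of $T^*U$.

\begin{theorem}\label{main}
Let $S$ be a generating function. Let $u : U\to\R$ be a continuous function such that $u(x)$ is
a minimax value of $S(x,\cdot)$ for every $x\in U$. Then $u$ is locally Lipschitz and
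\[
  \nabla u\in BV_{\on{loc}}(U,\R^m).
\]
\end{theorem}

The proof gives a uniform bound. Locally, the total variation of $\nabla u$ is controlled by
the constants in (G1) and (G2) and by a $C^k$-norm of $S$, where $k=k(m,N)$; see
Section~\ref{conventions}. By the structure theory of $BV$ functions \cite{AFP00}, the shocks
have locally finite total strength.

\begin{corollary}
The jump set $J$ of $\nabla u$ is countably $\mathcal H^{m-1}$-rectifiable and, for every
compact $K\subseteq U$,
\[
  \int_{J\cap K}|\nabla u^+-\nabla u^-|\,d\mathcal H^{m-1}<\infty .
\]
\end{corollary}

Away from a set of codimension two there is a substitute for semiconcavity.

\begin{theorem}\label{main2}
In the setting of Theorem~\ref{main}, let $Z$ be the set of all $x\in U$ such that $S(x,\cdot)$
has a critical point whose Hessian has a kernel of dimension at least $2$. Then $Z$ is closed
in $U$, its compact subsets have upper Minkowski dimension at most $m-2$, and $u$ is locally a
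difference of two convex functions on $U\setminus Z$. If $m=1$, then $Z$ is empty.
\end{theorem}

The examples in Appendix~\ref{appendix} show that these results are sharp:
\begin{itemize}
  \item For $m\ge2$, the minimax can fail to have one-sided directional derivatives at all
  points of an affine subspace of codimension two. Near such points it is not a difference of
  convex functions.
  \item In Theorem~\ref{main}, $BV$ cannot be replaced by $SBV$.
  \item Theorem~\ref{main} fails without (G2), already for $m=1$.
  \item Theorem~\ref{main} fails if $u(x)$ is only assumed to be a critical value, already for
  $m=N=1$.
\end{itemize}

\subsection{Open problems}

The number of derivatives used in the proof is large and grows with $N$.

\begin{openproblem}
What is the least smoothness of $S$ for which Theorem~\ref{main} holds? Can the variation of
$\nabla u$ be bounded by the volume and curvature integrals of the Lagrangian?
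\end{openproblem}

Graph selectors can also be constructed without generating functions \cite{AOS18}.

\begin{openproblem}
Does Theorem~\ref{main} hold for the Floer theoretic selector of every closed exact Lagrangian
submanifold of a cotangent bundle?
\end{openproblem}

\subsection{Strategy of the proof of Theorem~\ref{main}}

We estimate the second derivative of $u$ on parallel lines and integrate. The scale at which we
work is given by a Lipschitz function $\si(x)$, which measures how far $S(x,\cdot)$ is from
having a critical point of corank two.

Where $\si(x)>0$, we split off the nondegenerate directions. What remains of $S(x,\cdot)$ near
its critical points is a function on a curve. This function may have infinitely many critical
values. The main point, Proposition~\ref{key}, is that the minimax can select only the maximum
or the minimum on an \emph{entire} arc of almost critical points. Any other value can be
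removed by a deformation.

It follows that, on an interval $I$ of length $2\de$, where $\de$ is a fixed power of $\si$,
the function $u$ is a continuous selection of semiconvex and semiconcave functions. There are
at most two of them for each cluster of almost critical points. By polynomial approximation,
the number of clusters is $O(\de^{-\ep})$ for every $\ep>0$. This leads to
\begin{equation}\label{central}
  |u''|(I)\le C\de^{-3\ep}\int_I\Big(\frac{\Delta(t)}{\de}+\frac1{\si(t)}\Big)\,dt ,
\end{equation}
where $\Delta$ is the largest difference between the slopes of two sheets that almost cross.

The right-hand side of \eqref{central} is additive in $I$, and $\int\Delta\le C\de^{1-\ep}$.
So the local estimates can be glued along a line, at the cost of an arbitrarily small power of
the minimum of $\si$ on that line. Transversality implies that $\{\si\le s\}$ has measure
$O(s^{2-\ep})$, and this makes the cost integrable.

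\subsection{Structure of the paper}

Section~\ref{spaces} contains a lemma on differences of convex functions. In
Section~\ref{prelim} we recall the classical minimax and define $\si$. The estimates for almost
critical points are proved in Section~\ref{nearcritical} and the key proposition in
Section~\ref{corankone}. They are combined in Section~\ref{local}. Theorems~\ref{main}
and~\ref{main2} are proved in Sections~\ref{proof1} and~\ref{proof2}.
Section~\ref{applications} gives applications to graph selectors, Hamilton--Jacobi equations,
and Lusternik--Schnirelmann levels. The examples are in Appendix~\ref{appendix}.

\section{Function spaces}\label{spaces}

\subsection{Bounded variation}

We write $|E|$ for the Lebesgue measure of a set $E$, and $|\mu|$ for the total variation of a
measure $\mu$. A locally Lipschitz function $u$ satisfies $\nabla u\in BV_{\on{loc}}$ if and only
if its second order distributional derivatives are locally finite measures. By polarization, it
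is enough to check this for $\p_e^2u$, where $e$ ranges over the directions of the vectors
$e_i$ and $e_i+e_j$.

\subsection{Mixing lemma}

The following is a quantitative form of the mixing lemma of Vesel\'y and Zaj\'\i\v cek
\cite[Lemma~4.8]{VZ89}. We include the proof, since the dependence on $n$ matters.

\begin{lemma}\label{mixing}
Let $D\subseteq\R^m$ be open, convex and bounded, and let $w,\Lambda\ge0$. Let $f_1,\dots,f_n$ be
$w$-Lipschitz functions on $D$ such that, for each $i$, one of the functions
$\pm f_i+\Lambda|x|^2$ is convex. Let $u : D\to\R$ be continuous with
$u(x)\in\{f_1(x),\dots,f_n(x)\}$ for all $x$. Then $u$ is $w$-Lipschitz, and there is a function
$\Phi$ such that $\Phi+u$ and $\Phi-u$ are convex and
\[
  \on{Lip}(\Phi)\le 2n^3(w+4\Lambda\on{diam}D).
\]
If $m=1$, then $|u''|(D)\le 4n^3(w+4\Lambda|D|)$.
\end{lemma}

\begin{proof}
We may assume that $0\in D$. Put $\varphi=\sum_i(\pm f_i+2\Lambda|x|^2)$, with the signs from the
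hypothesis. Then $\varphi$ and all $\varphi\pm f_i$ are convex. Hence so is
\[
  |f_i-f_j|+2\varphi=\max\{f_i-f_j+2\varphi,\ f_j-f_i+2\varphi\}.
\]
The function $\Phi=\varphi+\sum_{i<j}(|f_i-f_j|+2\varphi)$ satisfies the stated Lipschitz bound.

Fix $x\in D$. By continuity, for every sufficiently small $h$ there are $i,j$ with
\[
  u(x+h)=f_i(x+h),\qquad u(x-h)=f_j(x-h),\qquad f_i(x)=f_j(x)=u(x).
\]
In particular, $|u(x+h)-u(x)|\le w|h|$, and so $u$ is $w$-Lipschitz. Let
$\nabla_h^2g=g(x+h)+g(x-h)-2g(x)$. Then
\[
  |\nabla^2_hu-\nabla_h^2f_i|=|f_i-f_j|(x-h)\le\nabla_h^2|f_i-f_j| ,
\]
and therefore $\nabla_h^2(\Phi\pm u)\ge0$. A continuous function whose small symmetric second
differences are nonnegative at every point is convex. If $m=1$, we get
$|u''|(D)\le\Phi''(D)\le2\on{Lip}(\Phi)$.
\end{proof}

\section{Preliminaries on generating functions}\label{prelim}

\subsection{The classical minimax}\label{classical}

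Let $Q$ be a nondegenerate quadratic form of index $d$ on $\R^N$, and let $f\in C^\infty(\R^N)$
be such that $\nabla(f-Q)$ is bounded. For large $A$ we have
$H_d(\R^N,\{f\le-A\};\Z/2)\cong\Z/2$. Let $\fc(f)$ be the infimum of all $a$ such that the
generator comes from $H_d(\{f\le a\},\{f\le -A\};\Z/2)$.

A generating function $S$ on $U\times\R^N$ is \emph{quadratic at infinity} if $\p_\eta(S-Q)$ is
bounded, locally uniformly in $x$. It is well known that $\fc$ satisfies (M1) and (M2), and that
$x\mapsto\fc(S(x,\cdot))$ is continuous for such $S$; see \cite{Viterbo92}, \cite{PPS03},
\cite{Wei14}. An axiomatic treatment of the minimax similar to ours is used in \cite{Roos19}.

\subsection{Conventions}\label{conventions}

Both theorems are local and invariant under affine changes of $x$. From now until the end of
Section~\ref{proof2} we therefore assume that
\[
  K:=[-2,2]^m\subseteq U ,
\]
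and we prove the assertions on $(-1,1)^m$. By (G1), (G2) and compactness, there are a compact set
$Y\subseteq\Om$ and $\kappa\in(0,1)$ with the following property. If $x\in K$ and
$|\p_\eta S(x,\eta)|\le\kappa$, then $\eta\in Y$ and
\begin{equation}\label{transversal}
  |(\p_x\p_\eta S(x,\eta))^Tv|+|\p_\eta^2S(x,\eta)v|\ge\kappa|v|, \qquad v\in\R^N .
\end{equation}

Fix $\tilde S\in C^\infty(U\times\R^N)$ by multiplying $S$ with a cut-off function in
$C_c^\infty(\Om)$ that equals $1$ near $Y$. The letter $C$ denotes constants that may change
from line to line. They depend only on $m$, $N$, $\kappa$, $Y$, the cut-off function, a
parameter $\ep\in(0,1)$ where it occurs, and finitely many derivatives of $\tilde S$ on
$K\times\R^N$. The number of these derivatives depends only on $m$, $N$ and $\ep$.

\subsection{The distance to corank two}

Let $\la_1(x,\eta)\le\la_2(x,\eta)\le\cdots$ be the absolute values of the eigenvalues of
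$\p_\eta^2S(x,\eta)$. If $N=1$, put $\la_2=1$. These functions are locally Lipschitz. For
$x\in K$ let
\begin{equation}\label{sigma}
  \si(x):=\min\Big\{\si_0,\ \inf_{\eta\in\Om}\max\{|\p_\eta S(x,\eta)|,\la_2(x,\eta)\}\Big\}.
\end{equation}
Here $\si_0\le\kappa/2$ is a positive constant. It will be subject to finitely many smallness
conditions, which involve only the data listed above. Only points $\eta\in Y$ contribute to
\eqref{sigma}. So there is $L\ge1$, independent of $\si_0$, such that $\si$ and the maps
$\p_\eta S(\cdot,\eta)$, $\eta\in Y$, are $L$-Lipschitz on $K$. Note that $Z\cap K=\{\si=0\}$.

\section{Estimates for almost critical points}\label{nearcritical}

The estimates in this section are obtained by Yomdin's method of piecewise polynomial
approximation \cite{Yomdin83}, \cite{YC04}. We use three standard facts from semialgebraic
geometry \cite{vdD98}:
\begin{itemize}
  \item a semialgebraic family of nonempty sets has a semialgebraic selection;
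  \item a semialgebraic map is $C^1$ near almost every point of its domain;
  \item the number of connected components is bounded in a semialgebraic family.
\end{itemize}
For a linear map $T : \R^m\to\R^j$, let $[T]=\sqrt{\det TT^T}$. This is the Euclidean norm of the
vector of $j\times j$ minors of $T$.

\begin{lemma}\label{yomdin}
Let $X\subseteq\R^m$ and $X^*\subseteq\R^M$ be compact cubes, and let
$G\in C^\infty(X\times X^*,\R^n)$. Let $j\ge1$ and $\ep>0$. For $\de\in(0,1)$ and $x\in X$, let
$J_\de(x)$ be the maximum of $[A\,\p_xG(x,y)]$ over all $y\in X^*$ and all linear maps
$A : \R^n\to\R^j$ with
\[
  \|A\|\le1,\qquad |G(x,y)|\le\de,\qquad \|A\,\p_yG(x,y)\|\le\de .
\]
If there are no such $y$ and $A$, let $J_\de(x)=0$. Then:
\begin{enumerate}
  \item For each $x\in X$, at most $C\de^{-\ep}$ connected components of
  $\{|G(x,\cdot)|\le3\de\}$ meet $\{|G(x,\cdot)|\le\de\}$.
  \item $\int_XJ_\de\,dx\le C\de^{j-\ep}$.
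\end{enumerate}
Here $C$ depends only on the cubes, on $n$, $j$, $\ep$, and on $\|G\|_{C^{k+1}}$, where
$k=\lceil j(m+M)/\ep\rceil$.
\end{lemma}

\begin{proof}
Divide $X$ and $X^*$ into cubes whose side length is a small multiple of $\de^{j/k}$. This divides
$X\times X^*$ into at most $C\de^{-\ep}$ products of cubes. On each product, the Taylor
polynomial $P$ of $G$ of degree $k$ at the center satisfies
\[
  |G-P|+\|DG-DP\|\le\de^j .
\]

(1) On each product we have $\{|G|\le\de\}\subseteq\{|P|\le2\de\}\subseteq\{|G|\le3\de\}$. For
fixed $x$, the middle set has a bounded number of components.

(2) The function $J_\de$ is upper semicontinuous, hence measurable. For a given product, define
$J^P$ like $J_\de$, with $P$ in place of $G$ and $2\de$ in place of $\de$, and extend it by zero.
Then $J_\de\le C\de^j+\sum J^P$, where the sum is over all products. It suffices to show that
$\int J^P\le C\de^j$.

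Where $J^P(x)>0$, choose a maximizing pair $(y(x),A(x))$ that depends semialgebraically on $x$,
$\de$, the cubes, and the coefficients of $P$. The map
\[
  \Psi(x)=(\Psi_1(x),\Psi_2(x)):=\big(\de^{-1}P(x,y(x)),\,y(x)\big)
\]
is uniformly bounded and belongs to a fixed semialgebraic family. Almost everywhere on its
domain, the chain rule gives
\[
  A\,\p_xP=\de A\,D\Psi_1-(A\,\p_yP)\,D\Psi_2=\de B\,D\Psi, \qquad\text{with } \|B\|\le3 .
\]
By the Cauchy--Binet formula, $J^P\le C\de^j\sum|\mu|$, where $\mu$ runs over the $j\times j$
minors of $D\Psi$.

Each $\mu$ is the Jacobian of $j$ components of $\Psi$ with respect to $j$ of the variables. Fix
the other variables. The resulting map into $\R^j$ has bounded image. The points of a fiber at
which $\mu\ne0$ are isolated in that fiber, so their number is uniformly bounded. The area
formula and Fubini's theorem give $\int|\mu|\le C$.
\end{proof}

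Write $x=(t,x')\in\R\times\R^{m-1}$. For $x\in K$, let $\Delta_\de(x)$ be the maximum of
$|\p_tS(x,\eta)-\p_tS(x,\eta')|$ over all $\eta,\eta'\in\Om$ with
\begin{equation}\label{crossing}
  |\p_\eta S(x,\eta)|\le\de,\qquad|\p_\eta S(x,\eta')|\le\de,\qquad|S(x,\eta)-S(x,\eta')|\le\de .
\end{equation}

\begin{proposition}\label{estimates}
Let $\ep\in(0,1)$ and $0<\de\le\kappa/3$.
\begin{enumerate}
  \item For $x\in K$, at most $C\de^{-\ep}$ components of $\{|\p_\eta S(x,\cdot)|\le3\de\}$ meet
  $\{|\p_\eta S(x,\cdot)|\le\de\}$.
  \item For $x\in K$, the oscillation of $S(x,\cdot)$ on a connected subset of
  $\{|\p_\eta S(x,\cdot)|\le\de\}$ is at most $C\de^{1-\ep}$.
  \item For $x'\in[-2,2]^{m-1}$, we have $\int_{-2}^2\Delta_\de(t,x')\,dt\le C\de^{1-\ep}$.
  \item For $0<s<\si_0$, we have $|\{x\in K : \si(x)\le s\}|\le Cs^{2-\ep}$. If $m=1$, then
  $\si\equiv\si_0$.
\end{enumerate}
\end{proposition}

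\begin{proof}
We apply Lemma~\ref{yomdin}, with $\eta$ in a cube that contains the support of the cut-off
function.

(1) Take $G=\p_\eta\tilde S$. The set $\{|\p_\eta S(x,\cdot)|\le3\de\}$ is compact, and it is
relatively open in the corresponding set for $\tilde S$. So its components are components of
the latter.

(2) Fix $x$. Take $j=1$ and $G(z,\eta)=\tilde S(x,\eta)-z$, where $z$ ranges over an interval
containing all values of $\tilde S(x,\cdot)$. The image of the connected set is an interval on
which $J_\de\ge1$.

(3) Take $j=1$ and $G(t,\eta,\eta')=\tilde S(t,x',\eta)-\tilde S(t,x',\eta')$. Then
$\Delta_\de\le J_{2\de}$.

(4) Take $j=2$ and $G=\p_\eta\tilde S$. If $\si(x)\le s$, there is $\eta\in Y$ with
$|G(x,\eta)|\le s$ and $\la_2(x,\eta)\le s$. Let the rows of $A$ be orthonormal eigenvectors of
$\p^2_\eta S(x,\eta)$ that belong to $\la_1$ and $\la_2$. Then $\|A\,\p_\eta G\|\le s$. By
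\eqref{transversal}, we have $|(\p_xG)^Tv|\ge\kappa|v|/2$ for all $v$ in the plane spanned by
these rows. This is impossible if $m=1$. For $m\ge2$ it gives $J_s(x)\ge\kappa^2/4$.
\end{proof}

\section{Minimax values in corank one}\label{corankone}

In this section we fix $x\in K$ and write $f=S(x,\cdot)$ and $\la_i=\la_i(x,\cdot)$. We also fix a
number $\si$ with $0<\si\le\si(x)$. By \eqref{sigma},
\begin{equation}\label{gap}
  |\nabla f(\eta)|<\si\quad\Longrightarrow\quad\la_2(\eta)\ge\si .
\end{equation}
Our aim is the following statement.

\begin{proposition}\label{key}
Let $c$ be a minimax value of $f$. Then there are a critical point $\eta_0$ of $f$ with
$f(\eta_0)=c$ and a sign $\pm$ such that
\begin{equation}\label{keyineq}
  \pm\big(f(\zeta)-c\big)\le\frac C\si\,|\nabla f(\zeta)|^2
\end{equation}
for all $\zeta$ in the connected component of $\{|\nabla f|\le\si^{26}\}$ that contains $\eta_0$.
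\end{proposition}

\subsection{Splitting}\label{splitting}

We need a Lyapunov--Schmidt reduction that is defined along whole arcs of almost critical
points. For this reason we use the spectral projections of the Hessian instead of a fixed
decomposition of $\R^N$. Consider the open sets
\[
  \Om_0=\{|\nabla f|<\si^4,\ \la_1>\si/16\},\qquad \Om_1=\{|\nabla f|<\si^4,\ \la_1<\si/4\}.
\]
Let $\nu\in\{0,1\}$ and $\zeta\in\Om_\nu$, and let $B_\zeta$ be the closed ball of radius
$\si^{5/2}$ about $\zeta$. If $\si_0$ is small, then on $B_\zeta$ we have
$|\nabla f|\le C\si^{5/2}<\si$, and hence $\la_2\ge\si$. Moreover, $\la_1>\si/20$ on $B_\zeta$ if
$\nu=0$, and $\la_1<\si/3$ on $B_\zeta$ if $\nu=1$.

Put $\Pi_0=\on{Id}$. Let $\Pi_1(\eta)$ be the orthogonal projection onto the sum of the
eigenspaces of $\nabla^2f(\eta)$ whose eigenvalues have absolute value greater than $\si/2$. If
$\nu=1$, then on $B_\zeta$ the projection
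\[
  \on{Id}-\Pi_1=\frac1{2\pi i}\int_{|z|=\si/2}(z-\nabla^2f)^{-1}\,dz
\]
is smooth and has rank one, and $\|D\Pi_1\|\le C/\si$.

\begin{lemma}\label{retraction}
For $\zeta\in\Om_\nu$ there is exactly one point $\eta=\pi_\nu(\zeta)$ in $B_\zeta$ such that
\begin{equation}\label{pi}
  \Pi_\nu(\eta)\nabla f(\eta)=0\qquad\text{and}\qquad\zeta-\eta\in\on{im}\Pi_\nu(\eta).
\end{equation}
The map $\pi_\nu$ is smooth, and
\begin{equation}\label{piest}
  |\pi_\nu(\zeta)-\zeta|\le\frac{32}\si|\nabla f(\zeta)|,\qquad
  |f(\pi_\nu(\zeta))-f(\zeta)|\le\frac C\si|\nabla f(\zeta)|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We omit the index $\nu$. Condition \eqref{pi} means that $\eta$ is a zero of
\[
  F_\zeta(\eta):=\Pi(\eta)\nabla f(\eta)+(\on{Id}-\Pi(\eta))(\eta-\zeta).
\]
The linear map $T=\Pi(\zeta)\nabla^2f(\zeta)+\on{Id}-\Pi(\zeta)$ satisfies $\|T^{-1}\|\le16/\si$.
On $B_\zeta$ we have $\|DF_\zeta-T\|\le C\si^{3/2}$. So, for small $\si_0$, the map
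$\eta\mapsto\eta-T^{-1}F_\zeta(\eta)$ is $\frac12$-Lipschitz on $B_\zeta$. It moves the center by at
most $16|\nabla f(\zeta)|/\si\le16\si^3$. The contraction principle gives existence, uniqueness,
and the first estimate. Smoothness follows from the implicit function theorem.

By \eqref{pi}, the vector $\nabla f(\eta)$ is orthogonal to $\zeta-\eta$. The trapezoid rule gives
\begin{align*}
  f(\zeta)-f(\eta)&=\tfrac12\langle\nabla f(\zeta)+\nabla f(\eta),\zeta-\eta\rangle+O(|\zeta-\eta|^3)\\
  &=O\big(\si^{-1}|\nabla f(\zeta)|^2+\si^{-3}|\nabla f(\zeta)|^3\big).
\end{align*}
Since $|\nabla f(\zeta)|<\si^4$, the second estimate follows.
\end{proof}

Let
\[
  V:=\{\eta\in\Om_1 : \Pi_1(\eta)\nabla f(\eta)=0\}.
\]
The map $\pi_1$ is a smooth retraction of the open set $\Om_1\cap\pi_1^{-1}(\Om_1)$ onto $V$. At
$\eta\in V$, its differential is $DF_\eta(\eta)^{-1}(\on{Id}-\Pi_1(\eta))$. This has rank one and
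kernel $\on{im}\Pi_1(\eta)$. Hence $V$ is a smooth curve, closed in $\Om_1$, and $T_\eta V$ is
transverse to $\on{im}\Pi_1(\eta)$. Since $\nabla f(\eta)$ is orthogonal to $\on{im}\Pi_1(\eta)$,
the critical points of $f|_V$ are exactly the critical points of $f$ in $\Om_1$.

\subsection{A deformation on curves}

\begin{lemma}\label{curve}
Let $\Ga$ be a circle or a compact arc. Let $g\in C^\infty(\Ga)$ take both positive and negative
values. If $\Ga$ is an arc, assume that its endpoints are not critical points of $g$. Then there
is a smooth family $g_\tau\in C^\infty(\Ga)$, $\tau\in[0,1]$, such that:
\begin{enumerate}
  \item $g_0\ge g\ge g_1$,
  \item $|g_\tau-g|\le2\max|g|$, and $g_\tau=g$ in a fixed neighborhood of the endpoints,
  \item $0$ is not a critical value of any $g_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Ga$ is a circle, cut it at two points where $g$ has opposite signs. If $\Ga$ is an arc,
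first remove two short pieces at its ends that contain no critical point. We can do this so that
$g$ is nonzero at the new endpoints and still takes both signs. On the removed pieces we put
$g_\tau=g$. If $g$ has the same sign at the two new endpoints, cut at a point where it has the
other sign.

It is now enough to treat an interval $[a,b]$ with $g(a)<0<g(b)$, keeping $g_\tau=g$ near $a$
and $b$. Let $M=\max|g|$. Choose $d<(b-a)/4$ and $\mu>0$ such that $g\le-\mu$ on $[a,a+2d]$ and
$g\ge\mu$ on $[b-2d,b]$. Let $\gamma$ be a smooth function with $\gamma=0$ on $(-\infty,-d/4]$,
$\gamma=1$ on $[d/4,\infty)$, and $\gamma'>0$ in between. Put
\begin{gather*}
  z_\tau=(1-\tau)(a+d)+\tau(b-d),\\
  h_\tau(z)=-(1-\tau)\mu-\tau M+(\mu+M)\,\gamma(z-z_\tau).
\end{gather*}
Then $|h_\tau|\le M$. We have $h_0\ge-\mu$ everywhere and $h_0=M$ on $[a+2d,b]$, so $h_0\ge g$. In
the same way, $h_1\le g$.

Let $\beta\in C_c^\infty((a,b))$ satisfy $0\le\beta\le1$ and $\beta=1$ on $[a+d/2,b-d/2]$. Put
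$g_\tau=(1-\beta)g+\beta h_\tau$. Then (1) and (2) hold. Both $g$ and $h_\tau$ are negative on
$[a,a+d/2]$ and positive on $[b-d/2,b]$. In between, $g_\tau=h_\tau$ has a single zero, and its
derivative there is positive.
\end{proof}

\subsection{Proof of Proposition~\ref{key}}

Put $\theta=\si^{24}$, and let $W$ be a connected component of the compact set
$\{|\nabla f|\le\theta\}$. Suppose that $\la_1(\zeta)\ge\si/8$ for some $\zeta\in W$. On the sphere
of radius $\si^2$ about $\zeta$ we then have
\[
  |\nabla f|\ge\si^3/8-C\si^4-\theta>\theta .
\]
So $W$ lies inside this sphere, and hence $W\subseteq\Om_0$. In this case we call $W$
\emph{regular}. Otherwise $\la_1<\si/8$ on $W$. Then $W\subseteq\Om_1$, and we call $W$
\emph{degenerate}.

Let $E$ be the set of critical points of $f$ at the level $c$. It is compact, and it is nonempty
by (M1).

\subsubsection*{Case (i): some $\eta_0\in E$ lies in a regular component $W$}
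The set $\pi_0(W)$ is connected, contains $\eta_0$, and consists of nondegenerate critical
points. So it equals $\{\eta_0\}$. By \eqref{piest}, the inequality \eqref{keyineq} holds on $W$
with both signs.

\medskip
From now on we assume that every point of $E$ lies in a degenerate component. For $\eta\in E$,
let $W$ be that component, and let $\Ga$ be the component of $V\cap W$ that contains $\eta$. The
set $\Ga$ is compact. It is a neighborhood in $V$ of each of its points at which
$|\nabla f|<\theta$. Hence $\Ga$ is a circle, or an arc with $|\nabla f|=\theta$ at the endpoints.
By compactness of $E$, we obtain finitely many disjoint curves $\Ga_1,\dots,\Ga_l$ in this way.
They cover $E$.

\subsubsection*{Case (ii): $c$ is the maximum or the minimum of $f$ on some $\Ga_i$}
Suppose that it is the maximum. Choose $\eta_0\in E\cap\Ga_i$, and let $W\supseteq\Ga_i$ be as
above. Let $W'\subseteq W$ be the component of $\{|\nabla f|\le\si^{26}\}$ that contains $\eta_0$.
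By \eqref{piest}, we have $|\nabla f|\le C\si^{25}\le\theta$ on $\pi_1(W')$. This set is connected
and contains $\eta_0$. So it lies in $W$, hence in $V\cap W$, and hence in $\Ga_i$. For
$\zeta\in W'$ we conclude that
\[
  f(\zeta)\le f(\pi_1(\zeta))+\frac C\si|\nabla f(\zeta)|^2\le c+\frac C\si|\nabla f(\zeta)|^2 .
\]
The case of a minimum gives the other sign.

\subsubsection*{Case (iii): $f-c$ takes both signs on every $\Ga_i$}
We show that this case does not occur. Apply Lemma~\ref{curve} to $g=f-c$ on each $\Ga_i$. Put
$\psi_\tau=g_\tau-g$ on $\bigcup\Ga_i$, and $\psi_\tau=0$ on the rest of $V$. Then $\psi_\tau$ is
smooth on $V$, and $\psi_0\ge0\ge\psi_1$. By Proposition~\ref{estimates}(2) with $\ep=1/2$,
\begin{equation}\label{small}
  |\psi_\tau|\le C\theta^{1/2}=C\si^{12}.
\end{equation}

Let $r=\si^5$. Suppose that $\eta\in\bigcup\Ga_i$, $y\in\on{im}\Pi_1(\eta)$ and $|y|\le2r$. Then
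$\eta+y\in\Om_1$, and $\pi_1(\eta+y)=\eta$ by the uniqueness in Lemma~\ref{retraction}. Let
$\mathcal T$ be the compact set of all such points $\eta+y$ with $|y|\le r$. Choose a smooth
function $\chi : \R\to[0,1]$ with $\chi=1$ on $(-\infty,1/2]$ and $\chi=0$ on $[1,\infty)$. Define
\[
  f_\tau(\zeta)=f(\zeta)+\chi\Big(\frac{|\zeta-\pi_1(\zeta)|}r\Big)\,\psi_\tau(\pi_1(\zeta))
\]
on $\Om_1\cap\pi_1^{-1}(\Om_1)$, and $f_\tau=f$ elsewhere. The added term is supported in
$\mathcal T$. So $f_\tau\in f+C_c^\infty(\Om)$, and $f_0\ge f\ge f_1$.

We claim that $c$ is not a critical value of any $f_\tau$. Outside $\mathcal T$ we have
$f_\tau=f$, and there are no points of $E$. On $\Ga_i$ we have $f_\tau=c+g_\tau$, and
Lemma~\ref{curve}(3) applies. It remains to consider $\zeta=\eta+y\in\mathcal T$ with $y\ne0$. By
\eqref{gap} and Taylor's formula,
\[
  |\Pi_1(\eta)\nabla f(\eta+y)|\ge\si|y|-C|y|^2\ge\si|y|/2 .
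\]
The function $\psi_\tau\circ\pi_1$ is constant in the directions of $\on{im}\Pi_1(\eta)$. Hence
$\Pi_1(\eta)\nabla(f_\tau-f)(\zeta)$ vanishes if $|y|\le r/2$. If $|y|>r/2$, then by \eqref{small}
its norm is at most
\[
  C\si^{12}/r=C\si^7<\si^6/4<\si|y|/2 .
\]
So $\zeta$ is not a critical point of $f_\tau$, and the claim is proved.

By (M2), the function $\tau\mapsto\fc(f_\tau)$ is continuous and $\fc(f_0)\ge c\ge\fc(f_1)$. Thus
$\fc(f_\tau)=c$ for some $\tau$. This contradicts (M1), and Proposition~\ref{key} is proved.
\qed

\section{A local representation}\label{local}

From now on, $u$ is as in Theorem~\ref{main}. Let $x_0\in[-1,1]^m$ satisfy $\si(x_0)>0$, and let
\begin{equation}\label{scale}
  \si:=\si(x_0)/2,\qquad 0<\de\le\si^{27}.
\end{equation}
We assume that $4L\si_0\le1$. Then $\si\le\si(x)\le3\si$ on the open ball $B(x_0,\de)$. For each
$x$ in this ball, we apply Proposition~\ref{key} with this $\si$ and with $c=u(x)$. We obtain a
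sign and a critical point $\eta(x)$ of $S(x,\cdot)$ with $S(x,\eta(x))=u(x)$. Put
\[
  p(x):=\p_xS(x,\eta(x)).
\]
No regularity of $x\mapsto\eta(x)$ is needed.

\begin{proposition}\label{selection}
Let $D$ be the ball $B(x_0,\de)$ or one of its open diameters, and let $\ep\in(0,1)$. There are
$n\le C\de^{-\ep}$ functions $f_1,\dots,f_n$ on $D$ and a constant $\Lambda=C/\si$ such that
$u(x)\in\{f_1(x),\dots,f_n(x)\}$ on $D$, and each $f_i$ has one of the forms
\begin{align}
  f_i(z)&=\sup_{x\in D_i}\big(u(x)+\langle p(x),z-x\rangle-\Lambda|z-x|^2\big),\label{sup}\\
  f_i(z)&=\inf_{x\in D_i}\big(u(x)+\langle p(x),z-x\rangle+\Lambda|z-x|^2\big),\label{inf}
\end{align}
with a nonempty set $D_i\subseteq D$.
\end{proposition}

\begin{proof}
For $x\in D$ we have $|\p_\eta S(x_0,\eta(x))|\le L\de$. We label $x$ by its sign and by the
component of $\{|\p_\eta S(x_0,\cdot)|\le3L\de\}$ that contains $\eta(x)$. By
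Proposition~\ref{estimates}(1), at most $C\de^{-\ep}$ labels occur. Let $D_1,\dots,D_n$ be the
corresponding partition of $D$.

Let $x,z\in D_i$. On the component given by their label we have
$|\p_\eta S(z,\cdot)|\le4L\de\le\si^{26}$. This component is connected and contains both $\eta(z)$
and $\eta(x)$. So \eqref{keyineq} applies to $f=S(z,\cdot)$ and $\zeta=\eta(x)$. It gives
\[
  \pm\big(S(z,\eta(x))-u(z)\big)\le\frac C\si|\p_\eta S(z,\eta(x))|^2\le\frac{C}{\si}|z-x|^2 .
\]
Since $S(z,\eta(x))=u(x)+\langle p(x),z-x\rangle+O(|z-x|^2)$, it follows that
\[
  \pm\big(u(x)+\langle p(x),z-x\rangle-u(z)\big)\le\Lambda|z-x|^2,\qquad x,z\in D_i .
\]
Define $f_i$ by \eqref{sup} if the sign is $+$, and by \eqref{inf} if it is $-$. Then $f_i=u$ on
$D_i$.
\end{proof}

For each $i$, one of the functions $\pm f_i+\Lambda|z|^2$ is convex. Since $p$ and $\Lambda\de$ are
bounded by $C$, the functions $f_i$ are $C$-Lipschitz. So Lemma~\ref{mixing} applies. In
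particular,
\begin{equation}\label{lip}
  u\text{ is $C$-Lipschitz on }B(x_0,\de).
\end{equation}

\section{Proof of Theorem~\ref{main}}\label{proof1}

By Section~\ref{spaces} and affine invariance, it suffices to show two things on $(-1,1)^m$: that
$u$ is Lipschitz in the first variable $t$, uniformly in $x'$, and that $\p_t^2u$ is a finite
measure. We fix $\ep=1/400$. The proof has three steps: we estimate on short intervals, glue
along a line, and integrate over the lines.

For $x'\in[-1,1]^{m-1}$ put
\[
  s(x'):=\min_{|t|\le1}\si(t,x').
\]
In the first two steps we fix $x'$ with $s(x')>0$ and omit it from the notation. We use the
radius
\[
  \de:=\big(s(x')/2\big)^{27}.
\]

\subsection*{Step 1: The estimate on a short interval}

Let $|t_0|\le1$ and $I=(t_0-\de,t_0+\de)$. Then \eqref{scale} holds at $x_0=(t_0,x')$, and we apply
Proposition~\ref{selection} to $D=I\times\{x'\}$. Only the first component $p_1$ of $p$ occurs in
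\eqref{sup} and \eqref{inf}.

Let $t,t_1\in I$. For $i=0,1$ we have
\[
  |\p_\eta S(t,\eta(t_i))|\le C\de,\qquad|S(t,\eta(t_i))-u(t_i)|\le C\de,
\]
and $|u(t_1)-u(t_0)|\le C\de$ by \eqref{lip}. So the points $\eta(t_0)$ and $\eta(t_1)$ satisfy
\eqref{crossing} at $t$, with $C_1\de$ in place of $\de$ for a fixed constant $C_1$. We have
$C_1\de\le\kappa/3$ if $\si_0$ is small. Hence
\[
  |p_1(t_1)-p_1(t_0)|\le\Delta_{C_1\de}(t)+C\de .
\]
Averaging over $t\in I$, we see that the functions $z\mapsto f_i(z)-p_1(t_0)z$ are $w$-Lipschitz
on $I$, where
\[
  w=\frac1{2\de}\int_I\Delta_{C_1\de}(t)\,dt+C\de+4\Lambda\de .
\]
We apply Lemma~\ref{mixing} to these functions and to $u(z)-p_1(t_0)z$. We have
$n\le C\de^{-\ep}$, and $1+\Lambda\le C/\si(t)$ for all $t\in I$. This gives
\begin{equation}\label{short}
  |u''|(I)\le C\de^{-3\ep}\int_I\Big(\frac{\Delta_{C_1\de}(t)}\de+\frac1{\si(t)}\Big)\,dt .
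\end{equation}

\subsection*{Step 2: The estimate on a line}

The intervals $I$ with centers $t_0\in\de\Z\cap[-1,1]$ cover $(-1,1)$ and lie in $[-2,2]$. No
point belongs to more than two of them. We sum \eqref{short} over these intervals and use
Proposition~\ref{estimates}(3) and $\si\le1$. This gives
\begin{equation}\label{line}
  |\p_t^2u(\cdot,x')|\big((-1,1)\big)\le C\de^{-4\ep}\int_{-2}^2\frac{dt}{\si(t,x')}
  \le C\,s(x')^{-108\ep}\int_{-2}^2\frac{dt}{\si(t,x')} .
\end{equation}
Moreover, $u(\cdot,x')$ is $C$-Lipschitz on $(-1,1)$, by \eqref{lip}.

\subsection*{Step 3: End of the proof}

If $m=1$, then $\si\equiv\si_0$, and we are done. Let $m\ge2$. By
Proposition~\ref{estimates}(4),
\begin{equation}\label{int1}
  \int_K\si^{-3/2}\,dx\le C .
\end{equation}
Let $0<a<\si_0/2$. If $s(x')\le a$, then $\si(\cdot,x')\le2a$ on a subinterval of $[-2,2]$ of
length $a/L$. So Fubini's theorem and Proposition~\ref{estimates}(4) give
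\[
  |\{x'\in[-1,1]^{m-1} : s(x')\le a\}|\le Ca^{1-\ep}.
\]
In particular, $s>0$ almost everywhere. Since $324\ep<1-\ep$, we also get
\begin{equation}\label{int2}
  \int_{[-1,1]^{m-1}}s(x')^{-324\ep}\,dx'\le C .
\end{equation}

By Step 2, the function $u(\cdot,x')$ is $C$-Lipschitz for almost every $x'$. By continuity, this
holds for every $x'$. Now let $\phi\in C_c^\infty((-1,1)^m)$ with $|\phi|\le1$. By Fubini's
theorem, \eqref{line}, and H\"older's inequality,
\begin{align*}
  \Big|\int u\,\p_t^2\phi\,dx\Big|
  &\le C\int_{[-1,1]^{m-1}}\int_{-2}^2s(x')^{-108\ep}\,\si(t,x')^{-1}\,dt\,dx'\\
  &\le C\Big(\int s^{-324\ep}\,dx'\Big)^{1/3}\Big(\int_K\si^{-3/2}\,dx\Big)^{2/3}.
\end{align*}
By \eqref{int1} and \eqref{int2}, the right-hand side is at most $C$. Thus $\p_t^2u$ is a measure
of total variation at most $C$ on $(-1,1)^m$. This proves Theorem~\ref{main}, together with the
uniform bound. \qed

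\section{Proof of Theorem~\ref{main2}}\label{proof2}

The set $Z\cap K=\{\si=0\}$ is closed, and it is empty if $m=1$. For small $a$, the
$a$-neighborhood of $Z\cap[-1,1]^m$ is contained in $\{x\in K : \si(x)\le La\}$. By
Proposition~\ref{estimates}(4), its measure is $O(a^{2-\ep})$ for every $\ep>0$. This is the bound
for the Minkowski dimension.

Let $x_0\in(-1,1)^m\setminus Z$. We apply Proposition~\ref{selection} and Lemma~\ref{mixing} on a
ball $D=B(x_0,\de)$. We obtain a function $\Phi$ such that $\Phi+u$ and $\Phi-u$ are convex. Then
$u=\frac12(\Phi+u)-\frac12(\Phi-u)$ on $D$. \qed

\section{Applications}\label{applications}

On a manifold, bounded variation is defined in charts. Below, $M$ is a closed smooth manifold.

\subsection{Graph selectors}

Let $\mathcal L\subseteq T^*M$ be the image of the zero section under a smooth Hamiltonian
isotopy. By the theorem of Laudenbach and Sikorav \cite{LS85}, \cite{Sikorav87}, it has a
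generating function $S : M\times\R^N\to\R$ that is quadratic at infinity. The graph selector of
$\mathcal L$ is $u(x)=\fc(S(x,\cdot))$, with $\fc$ as in Section~\ref{classical}. It satisfies
$du(x)\in\mathcal L$ for almost every $x$ \cite{PPS03}. The corank of $\p_\eta^2S$ at a critical
point equals the corank of the projection $\mathcal L\to M$ at the corresponding point. So
Theorems~\ref{main} and~\ref{main2} give the following.

\begin{theorem}
The differential of the graph selector of $\mathcal L$ has bounded variation on $M$. The selector
is locally a difference of convex functions away from the image of the points at which the
projection $\mathcal L\to M$ has corank at least two.
\end{theorem}

\subsection{Nonconvex Hamilton--Jacobi equations}

Let $u_0\in C^\infty(M)$, and let $H\in C^\infty([0,T]\times T^*M)$ have a complete flow
$\varphi^t$. There is a smooth family $S(t,\cdot,\cdot)$ of generating functions, quadratic at
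infinity, for the Lagrangians $\varphi^t(\on{graph}du_0)$. After normalizing the additive
constants, $u(t,x)=\fc(S(t,x,\cdot))$ is the variational solution of \eqref{HJ}; see
\cite{Chaperon91}, \cite{Wei14}, \cite{Roos19}.

\begin{theorem}
The variational solution satisfies
\[
  \sup_{0\le t\le T}\|\p_xu(t,\cdot)\|_{BV(M)}<\infty
  \qquad\text{and}\qquad
  (\p_tu,\p_xu)\in BV_{\on{loc}}((0,T)\times M).
\]
\end{theorem}

\begin{proof}
By compactness, the data of Section~\ref{conventions} for $S(t,\cdot,\cdot)$ can be chosen
independently of $t\in[0,T]$. So the first assertion follows from the uniform bound in
Theorem~\ref{main}. Condition (G2) for each fixed $t$ implies (G2) with $(t,x)$ as the base
variable. This gives the second assertion.
\end{proof}

\subsection{Lusternik--Schnirelmann levels}

Let $F$ be a closed manifold, and let $\alpha\ne0$ be a homology class of $F$. For
$h\in C^\infty(F)$, let $c(\alpha,h)$ be the infimum of all $a$ such that $\alpha$ comes from the
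homology of $\{h\le a\}$.

\begin{theorem}
Let $h\in C^\infty(U\times F)$ be such that the fiberwise differential $U\times F\to T^*F$ is
transverse to the zero section. Then $x\mapsto c(\alpha,h(x,\cdot))$ has a gradient of locally
bounded variation.
\end{theorem}

\begin{proof}
Embed $F$ in $\R^N$. Let $\Om$ be a tubular neighborhood of small constant radius, with nearest
point projection $q : \Om\to F$. Then
\[
  S(x,\eta)=h(x,q(\eta))+|\eta-q(\eta)|^2
\]
satisfies (G1) and (G2). We regard $\alpha$ as a class of $\Om$, and we define $c(\alpha,f)$ as
above for $f\in S(x,\cdot)+C_c^\infty(\Om)$. Property (M2) is clear. Near the boundary of $\Om$,
the vector field $-\nabla f$ decreases the distance to $F$ at a definite rate. So the usual
deformation argument gives (M1). Finally, $c(\alpha,S(x,\cdot))=c(\alpha,h(x,\cdot))$, because $q$
does not increase $S$. This value is continuous in $x$, and Theorem~\ref{main} applies.
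\end{proof}

The hypothesis always holds for $h(x,y)=|x-y|^2$, where $y$ ranges over a closed smooth
submanifold $F\subseteq\R^m$. If $F$ is connected and $\alpha$ is the class of a point, one obtains
the squared distance to $F$, which is semiconcave. The theorem extends the resulting second order
estimate to all homology classes.

\appendix

\section{Examples}\label{appendix}

All generating functions below are quadratic at infinity, and $\fc$ is the minimax of
Section~\ref{classical}.

\begin{example}[No directional derivative]\label{ex:dc}
For $z\ne0$ let
\[
  a(z)=e^{-1/z^2},\qquad b(z)=a(z)\sin^2(\pi/z^2),
\]
and let $a(0)=b(0)=0$. Let $\psi\ge0$ be a smooth function with $\psi=0$ on $[-1,1]$ and
$\psi(z)=z^2$ for $|z|\ge2$. Let $\rho\in C_c^\infty(\R)$ satisfy $\rho(z)=z$ on $[-2,2]$. Then
\[
  S(x,\eta)=\psi(\eta_2)-\psi(\eta_1)+b(\eta_2)+a(\eta_2)\rho(\eta_1)+\langle x,\eta\rangle,
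  \qquad x,\eta\in\R^2,
\]
is a generating function, with $Q=\eta_2^2-\eta_1^2$. For large $A$, the set
$\{S(x,\cdot)\le-A\}$ has two components, one on each side of the strip $|\eta_1|\le1$. The
minimax $u(x)$ is the infimum, over all paths that join these components, of the maximum of
$S(x,\cdot)$ along the path. We evaluate it at $x=(-\tau,0)$, where $j$ is a large integer.

Let $\tau=e^{-j}$. On the line $\eta_2=j^{-1/2}$ we have
$S=\tau(\rho(\eta_1)-\eta_1)-\psi(\eta_1)\le0$. Hence $u(-\tau,0)\le0$.

Let $\tau=e^{-j-1/2}$. Every admissible path has a subpath in the strip that runs from
$\eta_1=-1$ to $\eta_1=1$. In the strip,
\[
  S\ge b(\eta_2)+(a(\eta_2)-\tau)\eta_1 .
\]
Suppose that $S\le\tau/10$ on this subpath. Then $a\ge0.9\tau$ at its beginning and $a\le1.1\tau$
at its end. So $|a-\tau|\le\tau/10$ at some point of it. There, $|\eta_2^{-2}-j-\frac12|<\frac16$.
Hence $b\ge\frac34a$, and $S>\tau/2$, which is a contradiction. Therefore $u(-\tau,0)\ge\tau/10$.

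It follows that $u(0)=0$, and that $u$ has no one-sided derivative at $0$ in the direction
$-e_1$. So $u$ is not a difference of convex functions near $0$. If we add variables
$x_3,\dots,x_m$ on which $S$ does not depend, this happens along $\{0\}\times\R^{m-2}$.

The restriction of $S$ to $x_2=0$ is smooth and satisfies (G1). The derivative of its minimax is
not of bounded variation near $0$. Thus (G2) cannot be dropped.
\end{example}

\begin{example}[A Cantor part]
Let $g\in C^\infty(\R)$ satisfy $g''\ge0$, and $g''=1$ outside a compact set. Assume that the zero
set of $g''$ is a Cantor set $E$ of positive measure. For $S(x,\eta)=g(\eta)-x\eta$, the minimax is
the minimum, and $u'=-(g')^{-1}$. This function is continuous. It is not absolutely continuous,
since it maps the null set $g'(E)$ onto $-E$. So $u'\notin SBV_{\on{loc}}$.
\end{example}

\begin{example}[Other sections of the front]\label{ex:section}
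Let $\eta_j^\pm=\pm(1+1/j)$. Choose $g\in C^\infty(\R)$ with $g(\eta)=\eta^2/2$ for small and for
large $|\eta|$, and with
\[
  g(\eta)=\pm2^{-j}+2^{-j/2}(\eta-\eta_j^\pm)^2\qquad\text{for }|\eta-\eta_j^\pm|\le j^{-3}
\]
and all large $j$. Such a function exists, because the amplitudes decay exponentially while the
gaps between these intervals have size $j^{-2}$.

For $|x|\le2^{2-j}$, the generating function $S(x,\eta)=g(\eta)+x\eta$ has the critical values
\[
  z_j^\pm(x)=\pm2^{-j}+x\eta_j^\pm-2^{j/2}x^2/4=\pm(2^{-j}+x)+o(2^{-j}).
\]
Their slopes are $\pm1+o(1)$. The graphs of $z_j^-$ and $z_j^+$ cross near $x=-2^{-j}$. The graphs
of $z_j^+$ and $z_{j+1}^-$ cross near $x=-\frac34\,2^{-j}$. For $x<0$ we follow the branches
$z_j^-,z_j^+,z_{j+1}^-,z_{j+1}^+,\dots$ in turn. For $x\ge0$ we take the critical value $-x^2/2$.
This is a continuous choice of critical values near $0$. Its derivative has infinitely many jumps
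of size $2+o(1)$.
\end{example}

\end{document}
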